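\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\PP}{\mathbb{P}}

\begin{document}

\title{Lines and a multiple point: a proof without sundials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Carlini, Catalisano and Geramita
that a generic union of $s$ lines and one $m$-multiple point in $\PP^n$,
$n\geq 4$, has the expected Hilbert function. The proof uses linear algebra
and the semicontinuity of rank. It does not assume the theorem of Hartshorne
and Hirschowitz on generic lines, which is obtained as the case $m=0$ of the
same induction. We also recover the results of Carlini, Catalisano and
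Geramita in $\PP^3$.
\end{abstract}

\maketitle

\section{Introduction}

Let $R=k[x_0,\dots,x_n]$, where $k$ is an algebraically closed field of any
characteristic. For $P\in\PP^n$ and $m\geq0$, the \emph{$m$-multiple point}
$mP$ is the subscheme with ideal $I_P^m$; it is empty when $m=0$. A classical
problem asks when a generic union of multiple points and linear spaces imposes
as many conditions as possible on the forms of each degree. For double points
the answer is the theorem of Alexander and Hirschowitz \cite{AH95}.

For reduced lines in $\PP^n$, $n\geq3$, Hartshorne and Hirschowitz \cite{HH}
showed that there are no exceptions. The hardest case of their theorem, $n=3$,
has since been treated with other degenerations by Aladpoosh and Catalisano
\cite{AC} and by Dumnicki et al.\ \cite{DLMSST}. Unions of lines and one
multiple line are studied in \cite{A} and \cite{BDSSS}.

This paper is about the union $X\subset\PP^n$ of $s$ generic lines and one
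$m$-multiple point. Writing $[x]_+=\max\{x,0\}$, one expects that
\begin{equation}\tag{$*$}\label{star}
\dim (I_X)_d=\left[\binom{d+n}{n}-\binom{m+n-1}{n}-s(d+1)\right]_+ .
\end{equation}
Carlini, Catalisano and Geramita \cite[Theorem 3.2]{CCG} proved \eqref{star}
for $n\geq4$. Their argument degenerates pairs of lines to \emph{sundials},
that is, to singular conics with an embedded point. It relies on the theorem of
\cite{HH}, on a separate theorem about generic unions of sundials and lines
\cite{sundials}, and on inequalities of which 36 cases are checked in a table.
For $n=3$ they found exceptions with $m=d$ and proved \eqref{star} in several
other cases \cite[Theorem 4.2]{CCG}. Ballico \cite{B}, after work with
Aladpoosh \cite{AB}, showed that there are no further exceptions.

We prove \eqref{star} for $n\geq4$ and all $s,m,d$ (Theorem \ref{main}) without
using any of these results. A single inductive step, Proposition \ref{step},
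serves for all $n\geq3$ and $m\geq0$. It also gives the theorem of \cite{HH}
and, with little more work, the results of \cite{CCG} in $\PP^3$ (Theorem
\ref{mainP3}). We do not reprove all of Ballico's theorem.

The idea is as follows. We argue by induction on the degree, restricting forms
to a hyperplane or a quadric $D$. The usual obstacle is a remainder: in the
lower degree, a space of forms is left over whose dimension $r$ is too small to
use up a whole line. We let one line fall into $D$ in such a way that, in the
limit, it spends $r$ of its conditions on this space and the other $d+1-r$ on
$D$. We have no description of the latter conditions, and we need none. Some
other lines fall into $D$ more slowly, and the points where they cross $D$ can
be chosen \emph{after} those conditions are known.

The induction by restriction to a hyperplane or to a quadric is due to
Hartshorne and Hirschowitz. A quadric which misses $P$, with some lines of a
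ruling reserved for the remainder, is used in \cite{B}, where the remainder is
absorbed by embedded points. Moving components towards a divisor at different
speeds is the idea of the differential Horace method for multiple points
\cite{AH00}. What seems to be new is the splitting of one line just described,
together with Lemma \ref{moving}.

\section{Basic facts and notation}

Fix $n\geq3$, $m\geq0$ and $P\in\PP^n$. All points are projectively equivalent,
so nothing is lost by fixing $P$. Put $V_d=(I_P^m)_d$ and $d_0=\max\{m-1,0\}$.
For $d\geq d_0$ a count of monomials gives
\[
N_d:=\dim V_d=\binom{d+n}{n}-\binom{m+n-1}{n},
\]
and we define integers $e_d$ and $r_d$ by
\[
N_d=e_d(d+1)+r_d,\qquad 0\leq r_d\leq d .
\]
If $E$ is a vector space of forms, $E(-Z_1-\dots-Z_s)$ is the subspace of those
vanishing on all the sets $Z_i$. Thus $(I_X)_d=V_d(-L_1-\dots-L_s)$, where the
$L_i$ are the lines of $X$. Once a line $L$ is linearly parametrized, the
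restriction $F|_L$ of a form $F$ is a binary form.

\begin{rem}\label{semi}
\emph{Generic} means belonging to a suitable dense open subset of an
irreducible parameter space. Such a subset meets a generic fibre of a
projection in a dense open set, so generic data may be chosen in stages, in any
order. If a homogeneous linear system depends algebraically on the parameters,
then its space of solutions has the smallest dimension for generic parameters.
Now a line imposes at most $d+1$ conditions on forms of degree $d$. Hence, to
prove
\[
\dim E(-L_1-\dots-L_s)=[\dim E-s(d+1)]_+
\]
for the generic member of an irreducible family of $s$-tuples of lines, it is
enough to find one member for which $\leq$ holds.
\end{rem}

We also fix a hypersurface $D=\{h=0\}$ of degree $\delta$, with $P\notin D$,
and an irreducible family of lines covering $D$, which we call
\emph{$D$-lines}:
\begin{itemize}
\item for $n\geq4$, $D$ is a hyperplane ($\delta=1$), and every line in $D$ is
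a $D$-line;
\item for $n=3$, $D$ is a smooth quadric ($\delta=2$), and the $D$-lines are
the lines of one ruling.
\end{itemize}
In both cases a generic line of $\PP^n$ meets $D$ in $\delta$ generic points of
$D$.

Let $S_d=(R/(h))_d$ be the space of forms of degree $d$ on $D$. For $j\geq d_0$
and $d=j+\delta$, the sequence
\begin{equation}\label{seq}
0\longrightarrow V_j\stackrel{h}{\longrightarrow}V_d\longrightarrow S_d
\longrightarrow0
\end{equation}
is exact. Indeed, the restriction map has kernel $hV_j$ because $h(P)\neq0$,
and it is onto because $N_d-N_j=\dim R_d-\dim R_j=\dim S_d$.

\begin{defn}
A subspace $E\subset S_d$ is \emph{good} if, for every $a\geq0$, the union $M$
of $a$ generic $D$-lines satisfies $\dim E(-M)=[\dim E-a(d+1)]_+$.
\end{defn}

Only finitely many values of $a$ matter here. Note that the restriction of a
good space to a generic $D$-line is injective or has rank $d+1$.

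\begin{lem}\label{points}
Let $E\subset S_d$ be a subspace, and let $\Gamma$ be a set of $c\leq d+1$
generic points on a $D$-line $\ell$.
\begin{itemize}
\item[(i)] If the restriction of $E$ to $\ell$ is injective or has rank at
least $c$, then $\dim E(-\Gamma)=[\dim E-c]_+$.
\item[(ii)] If $E$ is good and $\ell$ is generic, then $E(-\Gamma)$ is good, of
dimension $[\dim E-c]_+$.
\end{itemize}
\end{lem}

\begin{proof}
(i) A generic point of $\ell$ imposes one condition on any nonzero space of
binary forms. Apply this repeatedly to the image of $E$.

(ii) Let $M$ be the union of $a$ generic $D$-lines. As $E$ is good, the
restriction of $E(-M)$ to $\ell$ is injective or has rank $d+1$. By (i),
$\dim E(-M-\Gamma)=[\dim E-c-a(d+1)]_+$.
\end{proof}

The cases $c=1$ and $c=d+1$ of (ii) allow us to impose generic points of $D$
and generic $D$-lines on a good space. The next lemma allows us to impose
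\emph{arbitrary} conditions along one line, provided that enough points are
still free to move.

\begin{lem}\label{moving}
Let $d\geq\delta$ and let $E\subset S_d$ be good. Choose, in this order:
\begin{itemize}
\item generic $D$-lines $\ell_0,\dots,\ell_u$, and a set $\Gamma_0$ of $\delta$
generic points of $\ell_0$;
\item any space $C$ of forms of degree $d$ on $\ell_0$ which vanish on
$\Gamma_0$, of dimension $r\leq\delta u$;
\item for $1\leq i\leq u$, a set $\Gamma_i$ of $\delta$ generic points of
$\ell_i$.
\end{itemize}
Then the space
\[
K=\{f\in E(-\Gamma_1-\dots-\Gamma_u)\ :\ f|_{\ell_0}\in C\}
\]
has dimension $[\dim E-(d+1-r)-\delta u]_+$.
\end{lem}

\begin{proof}
For $0\leq i\leq u$ put
\[
E_i=E(-\Gamma_0-\dots-\Gamma_i),\qquad K_i=\{f\in E_i: f|_{\ell_0}\in C\},
\]
so that $K=K_u$. Let $i\geq1$. The definition of $E_{i-1}$ involves neither $C$
nor $\ell_i$. So, by Lemma \ref{points}(ii), its restriction to $\ell_i$ is
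injective or has rank $d+1$. The forms in $E_{i-1}$ vanish on $\Gamma_0$, hence
$K_{i-1}$ has codimension at most $d+1-\delta$ in $E_{i-1}$. Therefore,
whatever $C$ is, the restriction of $K_{i-1}$ to $\ell_i$ is injective or has
rank at least $\delta$. Since $\Gamma_i$ is chosen after $K_{i-1}$, Lemma
\ref{points}(i) gives $\dim K_i=[\dim K_{i-1}-\delta]_+$. Thus
\[
\dim K=[\dim K_0-\delta u]_+ .
\]

Now $K_0$ is the inverse image of $C$ under the restriction of $E$ to $\ell_0$.
If this map has rank $d+1$, then $\dim K_0=\dim E-(d+1-r)$, as required.
Otherwise it is injective. Then $\dim K_0$ and $\dim E-(d+1-r)$ are both at
most $r\leq\delta u$, so $\dim K$ and its asserted value are both zero.
\end{proof}

Finally, a $D$-line can be tilted out of $D$ about any $\delta$ of its points.

\begin{lem}\label{tilt}
Let $\Gamma$ be a set of $\delta$ points on a $D$-line $\ell$. There are
parametrized lines $\ell(t)\subset\PP^n$, depending polynomially on $t\in k$,
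such that
\[
\ell(0)=\ell\qquad\text{and}\qquad h|_{\ell(t)}=t\gamma,
\]
where $\gamma$ is a binary form of degree $\delta$ which cuts out $\Gamma$ on
$\ell$.
\end{lem}

\begin{proof}
Choose coordinates in which $\ell=\{x_2=\dots=x_n=0\}$ and either $h=x_2$ or
$h=x_0x_2+x_1x_3$. In the first case let $\ell(t)$ be
$(y,z)\mapsto(y,z,t\gamma,0,\dots,0)$. In the second, write
$\gamma=y\alpha+z\beta$ with $\alpha,\beta$ linear, and let $\ell(t)$ be
$(y,z)\mapsto(y,z,t\alpha,t\beta)$.
\end{proof}

\section{The main theorem in $\PP^n$, for $n\geq4$}

The statement that we prove by induction says that \eqref{star} survives when
some of the lines are put in $D$. For $d\geq d_0$ it reads as follows.

\medskip
\noindent$(H_d)$\quad\emph{There is an integer $b\geq0$, with
$\delta(e_d-b)\geq r_d$, such that for every $a\geq0$
\[
\dim V_d(-Y-M)=[N_d-(a+b)(d+1)]_+ ,
\]
where $Y$ is the union of $b$ generic lines of $\PP^n$ and $M$ is the union of
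$a$ generic $D$-lines.}
\medskip

This implies \eqref{star} in degree $d$ for every $s$. For $s\geq b$ use Remark
\ref{semi}. For $s<b$ note that $b\leq e_d$, so the lines of $Y$ impose
independent conditions on $V_d$, and hence so do any $s$ of them.

\begin{prop}\label{step}
Let $n\geq3$, $j\geq d_0$ and $d=j+\delta$. If $(H_j)$ holds and $S_d$ is good,
then $(H_d)$ holds.
\end{prop}

\begin{proof}
Write $e=e_j$ and $r=r_j$. By \eqref{seq},
\begin{equation}\label{count}
N_d-e(d+1)=\dim S_d-\delta e+r .
\end{equation}
We take $b=\lceil N_j/(j+1)\rceil$. The inequality $\delta(e_d-b)\geq r_d$ is
Lemma \ref{numbers} in the Appendix. Let $M$ be the union of $a$ generic
$D$-lines. By Remark \ref{semi}, it is enough to find one union $Y$ of $b$
lines with
\begin{equation}\label{goal}
\dim V_d(-Y-M)\leq[N_d-(a+b)(d+1)]_+ .
\end{equation}

If $r=0$, then $b=e$, and we take $Y$ generic. By $(H_j)$ we have $V_j(-Y)=0$,
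so \eqref{seq} embeds $V_d(-Y-M)$ in $S_d(-M-(Y\cap D))$. By Lemma
\ref{points}(ii) this space has dimension $[\dim S_d-a(d+1)-\delta e]_+$, and
\eqref{count} gives \eqref{goal}. From now on let $r>0$, so that $b=e+1$.

\medskip
\emph{The choice of the lines.} Let $b'$ be the integer provided by $(H_j)$ and
let $u=e-b'$, so that $r\leq\delta u$. Let $Y'$ be the union of $b'$ generic
lines of $\PP^n$, and let $\ell_0,\dots,\ell_u$ be generic $D$-lines. Put
\[
A=V_j(-Y'-\ell_1-\dots-\ell_u),\qquad E=S_d(-M-(Y'\cap D)).
\]
By $(H_j)$ we have $\dim A=r$ and $A(-\ell_0)=0$. By Lemma \ref{points}(ii),
$E$ is good, of dimension $[\dim S_d-a(d+1)-\delta b']_+$.

Let $\Gamma_0$ be a set of $\delta$ generic points of $\ell_0$, with equation
$\gamma_0$. We apply Lemma \ref{moving} to the $r$-dimensional space
\[
C=\gamma_0\cdot A|_{\ell_0}.
\]
We obtain sets $\Gamma_i\subset\ell_i$, $1\leq i\leq u$, and a space $K$ which,
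by \eqref{count}, satisfies
\begin{equation}\label{dimK}
\begin{aligned}
\dim K&=[\dim S_d-(a+1)(d+1)-\delta e+r]_+\\
&=[N_d-(a+b)(d+1)]_+ .
\end{aligned}
\end{equation}
For $0\leq i\leq u$, tilt $\ell_i$ about $\Gamma_i$ as in Lemma \ref{tilt}, so
that $h|_{\ell_i(t)}=t\gamma_i$. Our $b$ lines are
\[
Y_t=Y'\cup\ell_1(t)\cup\dots\cup\ell_u(t)\cup\ell_0(t^2).
\]

\medskip
\emph{The limit.} Choose a complement $W$ of $hV_j$ in $V_d$. By \eqref{seq},
restriction to $D$ identifies $W$ with $S_d$. For $t\neq0$, every $F\in V_d$
can be written in exactly one way as
\[
F=t^2f+hG,\qquad f\in W,\quad G\in V_j .
\]
If $F$ vanishes on $Y_t\cup M$, then $(f,G)$ satisfies the following
conditions:
\begin{itemize}
\item[(a)] $f$ vanishes on $M$ and on $Y'\cap D$;
\item[(b)] $t^2f+hG$ vanishes on $Y'$;
\item[(c)] $t\,f|_{\ell_i(t)}+\gamma_i\,G|_{\ell_i(t)}=0$ for $1\leq i\leq u$;
\item[(d)] $\gamma_i$ divides $f|_{\ell_i(t)}$ for $1\leq i\leq u$;
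\item[(e)] $f|_{\ell_0(t^2)}+\gamma_0\,G|_{\ell_0(t^2)}=0$.
\end{itemize}
Indeed, (a) holds because $h$ vanishes on $D$. Conditions (c) and (e) are the
equations $F|_{\ell_i(t)}=0$ and $F|_{\ell_0(t^2)}=0$, divided by $t$ and by
$t^2$ respectively, and (d) follows from (c).

Conditions (a)--(e) form a homogeneous linear system in $(f,G)$ whose
coefficients are polynomials in $t$. Consider a solution of this system at
$t=0$. No line of $Y'$ lies in $D$, so (b) and (c) say that $G\in A$. Then (a),
(d) and (e) show that $f|_D\in K$. If $f|_D=0$, then $f=0$, and (e) gives
$G\in A(-\ell_0)=0$. So the space of solutions at $t=0$ embeds in $K$.

It follows that for generic $t$ the space of solutions has dimension at most
$\dim K$, and hence so has $V_d(-Y_t-M)$. By \eqref{dimK}, this is
\eqref{goal}.
\end{proof}

\begin{thm}\label{main}
Let $d,s,m\geq0$, and let $X\subset\PP^n$ be the union of $s$ generic lines and
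an $m$-multiple point. If $n\geq4$, or if $n=3$ and $m=0$, then
\[
\dim (I_X)_d=\max\left\{\binom{d+n}{n}-\binom{m+n-1}{n}-s(d+1),\ 0\right\}.
\]
\end{thm}

\begin{proof}
Both sides vanish for $d<m$, so it is enough to prove $(H_d)$ for $d\geq d_0$.
The statement $(H_{d_0})$ holds with $b=0$, because $V_{m-1}=0$ when $m\geq1$,
and $V_0=k$ when $m=0$.

Let $n=3$ and $m=0$. Then $S_d$ is the space of forms of bidegree $(d,d)$ on
$D\simeq\PP^1\times\PP^1$. Those which vanish on $a$ distinct $D$-lines
correspond to the forms of bidegree $(d-a,d)$, a space of dimension
$(d+1)[d+1-a]_+$. So every $S_d$ is good. In particular $(H_1)$ holds with
$b=0$, since $V_1=S_1$ and $r_1=0$. Starting from $(H_0)$ and $(H_1)$,
Proposition \ref{step} gives $(H_d)$ for all $d$.

Let $n\geq4$. To say that $S_d$ is good is to state the theorem for
$D\simeq\PP^{n-1}$ and $m=0$, and this holds by induction on $n$. Starting from
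$(H_{d_0})$, Proposition \ref{step} gives $(H_d)$ for all $d\geq d_0$.
\end{proof}

\section{The main theorem in $\PP^3$}

In this section $n=3$. We have just seen that every $S_d$ is good, so $(H_j)$
implies $(H_{j+2})$ for any $m$. To cover all of \cite[Theorem 4.2]{CCG} we
need one more initial case.

\begin{prop}\label{quartics}
For $m=2$, the statement $(H_4)$ holds for a suitable choice of $D$ and of its
ruling.
\end{prop}

\begin{proof}
Here $N_4=31$, $e_4=6$ and $r_4=1$. Let $Q$ be a smooth quadric through $P$.
Let $L_1,L_2,L_3$ be generic lines of one ruling of $Q$, and let $L_4,L_5,L_6$
be generic lines of $\PP^3$. Take $F\in V_4(-L_1-\dots-L_6)$. Dividing $F|_Q$
by the equations of $L_1,L_2,L_3$ leaves a form of bidegree $(1,4)$ which is
singular at $P$ and vanishes at six generic points. Such forms make up a space
of dimension $10-3-6=1$. If $F|_Q=0$, then the remaining quadratic factor of
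$F$ vanishes on $L_4,L_5,L_6$ and at $P$. So $F=0$, since the only quadric
through three generic lines misses $P$.

By Remark \ref{semi}, six generic lines cut $V_4$ down to dimension $1$. Hence
five generic lines cut it down to dimension $6$, and seven to dimension $0$.
Given seven generic lines, let $D$ be a smooth quadric which contains the last
two and misses $P$, and take the ruling to which they belong. By Remark
\ref{semi} again, $(H_4)$ holds with $b=5$.
\end{proof}

\begin{thm}\label{mainP3}
Let $d\geq1$, and let $X\subset\PP^3$ be the union of $s$ generic lines and an
$m$-multiple point.
\begin{itemize}
\item[(i)] Formula \eqref{star} holds in each of the following cases:
\begin{itemize}
\item[(a)] $m>d$;
\item[(b)] $m<d$ and $d-m$ is odd;
\item[(c)] $m<d$ and $s\leq d+1$;
\item[(d)] $m=2$ and $d\geq3$;
\item[(e)] $m\leq1$.
\end{itemize}
\item[(ii)] If $m=d$, then $\dim(I_X)_d$ is $\binom{d-s+2}{2}$ for $s\leq d$,
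and is $0$ for $s>d$. It exceeds the value in \eqref{star} exactly when
$2\leq s\leq d$. The excess is then $\binom s2$ if $2s\leq d+2$, and
$\binom{d-s+2}{2}$ otherwise.
\end{itemize}
\end{thm}

\begin{proof}
(i) In case (a) both sides are zero. Case (b) follows from Proposition
\ref{step}, starting from $(H_{m-1})$ if $m\geq1$ and from $(H_1)$ if $m=0$.

In case (c), $V_d$ contains $(I_P^{d-1})_d$, which has dimension $(d+1)^2$. By
(b) the lines impose $s(d+1)$ independent conditions on this subspace, and
therefore on $V_d$.

Case (d) follows from (b) for odd $d$, and from Propositions \ref{quartics} and
\ref{step} for even $d$. Case (e) follows from Theorem \ref{main}, since a
generic point imposes one condition on any nonzero space of forms.

(ii) The elements of $V_d$ are the equations of cones with vertex $P$.
Projection from $P$ identifies $(I_X)_d$ with the space of ternary forms of
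degree $d$ which vanish on $s$ distinct lines, and this gives its dimension.
The other assertions follow from $N_d=\binom{d+2}{2}$ and the identity
\[
\binom{d-s+2}{2}=\binom{d+2}{2}-s(d+1)+\binom s2 \qquad (s\leq d).\qedhere
\]
\end{proof}

\section{Appendix}

\begin{lem}\label{numbers}
Let $j\geq d_0$, $d=j+\delta$ and $b=\lceil N_j/(j+1)\rceil$. Then
\[
\delta(e_d-b)\geq d\geq r_d .
\]
\end{lem}

\begin{proof}
It is enough to show that the integer $\delta(e_d-b)-(d-1)$ is positive. From
$e_d\geq(N_d-d)/(d+1)$ and $b\leq(N_j+j)/(j+1)$ we get
$e_d-b\geq\Delta-2+\varepsilon$, where
\[
\Delta=\frac{N_d}{d+1}-\frac{N_j}{j+1},\qquad
\varepsilon=\frac1{d+1}+\frac1{j+1}.
\]
Since $j<d$, the term $\binom{m+n-1}{n}$ contributes a nonnegative amount to
$\Delta$. Hence
\[
\Delta\geq\frac{(d+2)\cdots(d+n)-(j+2)\cdots(j+n)}{n!}.
\]

For $n\geq4$ we have $j=d-1$, and so
\[
\Delta\geq\frac{n-1}{n}\prod_{i=2}^{n-1}\frac{d+i}{i}\geq\frac{(d+2)(d+3)}{8}.
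\]
Therefore
\[
(e_d-b)-(d-1)\geq\frac{d^2-3d-2}{8}+\varepsilon .
\]
The fraction is positive for $d\geq4$. For $d\leq3$ it is at least $-\frac12$,
while $\varepsilon>\frac12$.

For $n=3$ we have $j=d-2$ and $\Delta\geq\frac{2d}{3}+1$. Therefore
\[
2(e_d-b)-(d-1)\geq\frac{d-3}{3}+2\varepsilon .
\]
This is positive for $d\geq3$, and also for $d=2$, where $\varepsilon>1$.
\end{proof}

\end{document}
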